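# The exact second-order term in Gaussian joint source-channel coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** When $n$ independent Gaussian samples are sent over $m\sim\rho n$ uses of a Gaussian channel, the least mean squared error tends to Shannon's limit $D$. Wyner bounded the gap by $O(\sqrt{\ln n/n})$ in 1968, and its true order has remained open for $\rho\ne1$. We prove that the gap equals $(2D\sqrt V+o(1))\sqrt{\ln n/n}$, with an explicit $V$ that is positive for every $\rho\neq1$. We also find the constant for digital codes. It is strictly larger, so separate source and channel coding is suboptimal in the second order. The converse combines a rigidity property of nearly optimal codes, derived from the log-Sobolev and transportation inequalities, with a variational perturbation of the noise.

## 1 Introduction

### 1.1 Definitions, background

Let $S\sim\mathcal N(0,I_n)$ and $Z\sim\mathcal N(0,I_m)$ be independent, and fix a signal-to-noise ratio $\gamma>0$. A *code* is a pair of measurable maps $f:\mathbb R^n\to\mathbb R^m$ and $g:\mathbb R^m\to\mathbb R^n$ with $\mathbb E|f(S)|^2\le m\gamma$. Put
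$$D^*(n,m)=\inf_{f,g}\ \frac1n\,\mathbb E\,|S-g(f(S)+Z)|^2 .$$
A code is *digital* if $f$ takes at most $(1+\gamma)^{m/2}$ values. This covers every scheme that quantizes the source and protects the index by a channel code of rate at most capacity. We write $D^*_{\rm dig}(n,m)$ for the infimum over digital codes.

Throughout, $n\to\infty$ and $m/n\to\rho\in(0,\infty)$. Shannon [14] showed that
$$D^*(n,m)\ \ge\ D:=(1+\gamma)^{-m/n}$$
and that the difference tends to zero. For $m=n$ a linear code attains equality [4]. We set
$$r=\frac{\gamma}{1+\gamma},\qquad V_{\rm ch}=r-\frac{r^2}2 .$$
The number $V_{\rm ch}$ is the dispersion of the channel [12].

The following is known about the speed of convergence.

- Wyner [17] obtained the upper bound $O(\sqrt{\ln n/n})$ for a Gaussian source. Pilc [11] obtained the same order for discrete sources.
- If the criterion is the probability that the distortion exceeds a threshold, the gap is of order $n^{-1/2}$ with a known constant [8, 16]. These results do not determine the expected distortion, because fluctuations above and below the mean may cancel. For $m=n$ they do cancel.
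- The closest earlier work is that of Kochman, Ordentlich and Polyanskiy [7]. They proved a lower bound $\Omega(n^{-1/2})$ for a binary source and a binary symmetric channel with $\rho>1$. Their method gives no such bound for $\rho<1$. They observe that separation cannot beat the order $\sqrt{\ln n/n}$, and they leave the correct order open.

We know of no earlier determination of the order for the Gaussian pair at any $\rho\ne1$.

### 1.2 Motivation and organization

Three questions guide the paper.

- The factor $\sqrt{\ln n}$ is the price of making a digital decoder fail with probability about $n^{-1/2}$. An analog code may degrade gradually instead of failing. *Can any code remove this factor?*
- The lower bound of [7] needs bandwidth expansion. *Does bandwidth compression allow faster convergence?*
- Separation attains the limit $D$. *Does it attain the best second-order term?*

The answer is negative in each case. To state it, let
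$$\sigma=\min\{\rho\gamma,\ (1+\gamma)^\rho-1\}.$$
For $k,s\ge0$ write $\mu=s/(1+s)$ and
$$\begin{aligned}V(k,s)&=\rho V_{\rm ch}-k\left((1-r)\mu+\tfrac12\mu^2\right)\\&=(1-r)^2(\rho\gamma-ks)+k(\mu-r)^2\left(s+\tfrac12\right)+\tfrac12(\rho-k)r^2 .\end{aligned}\tag{1}$$
Define
$$V=\min\{V(k,s):\ 0\le k\le\min(1,\rho),\ s\ge0,\ ks\le\sigma\}.\tag{2}$$
Our main result, Theorem 4, is
$$D^*(n,m)=D+\left(2D\sqrt V+o(1)\right)\sqrt{\frac{\ln n}{n}} .$$
For digital codes the same formula holds with $\rho V_{\rm ch}$ in place of $V$.

Section 2 proves that every code approaching Shannon's limit is locally affine, and deduces a lower bound on the gradient of its output log-density. Section 3 converts that bound into the converse, constructs matching codes, and compares the constants.

## 2 Structure of efficient systems

The converse will perturb the channel, so we work with a class of systems that is closed under small perturbations.

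All objects depend on $n$. We write $\|\cdot\|$ for the Hilbert–Schmidt norm and $\mathrm{KL}$ for relative entropy. For random vectors or matrices, $\xi\approx\xi'$ means that the expected squared norm of $\xi-\xi'$ is $o(n)$. A random matrix is *bounded* if its operator norm is at most a constant independent of $n$. We say that $\xi$ is *near* $\mathcal N(c,C)$ given $\mathcal G$ if
$$\mathbb E\,\mathrm{KL}(P_{\xi|\mathcal G}\,\|\,\mathcal N(c,C))=o(n).$$

**Definition 1.** A *system* consists of a random vector $S\in\mathbb R^n$ and an output
$$Y=X+\Sigma G\in\mathbb R^m .$$
Here $X$ and the matrix $\Sigma$ are functions of $S$, the vector $G\sim\mathcal N(0,I_m)$ is independent of $S$, and $\sup\|\Sigma-I\|_{\rm op}\to0$. Put
$$g(Y)=\mathbb E[S|Y],\qquad \hat x(Y)=\mathbb E[X|Y],\qquad e=S-g(Y),$$
$$\bar g=\mathbb E[g(Y)|S],\qquad \bar x=\mathbb E[\hat x(Y)|S].$$
The system is *efficient* if $S$ is near $\mathcal N(0,I_n)$, $Y$ is near $q:=\mathcal N(0,(1+\gamma)I_m)$, and
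$$\Delta:=\mathbb E\,\mathrm{KL}\big(P_{S|Y}\,\|\,\mathcal N(g(Y),DI_n)\big)=o(n).$$

**Definition 2.** A function $\xi$ of $S$ is *tame* if $\mathbb E[\xi|Y,W]\approx\mathbb E[\xi|Y]$ for every $W$ with $I(S;W|Y)=o(n)$.

Our two structural results are the following.

**Theorem 1 (Affine structure).** *In an efficient system $X$ is tame. Moreover, there is an $n\times m$ matrix $B=B(S)$ such that $M:=B^TB/D\preceq2I$, $\tilde B:=\mathbb E[B|Y]\approx B$, and*
$$g(Y)\approx\bar g+BG,\tag{3}$$
$$X-\hat x(Y)\approx\tilde B^Te/D,\tag{4}$$
$$\hat x(Y)\approx\bar x+MG,\tag{5}$$
$$\mathbb E\big|BG-\mathbb E[BG|Y]\big|^2=D\,\mathbb E\operatorname{tr}M^2+o(n).\tag{6}$$

**Theorem 2 (Gradient bound).** *In an efficient system let $p$ be the density of $Y$, and put $F=\ln(p/q)$. Let $\mathcal S$ be an event determined by $S$, with $\liminf\mathbb P(\mathcal S)>0$. Then there are a vector $h(S)$ and a matrix $H(S)$, with $\|H\|_{\rm op}\le2$, such that conditionally on $\mathcal S$*
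$$\nabla F(Y)\approx h+HG,\qquad \mathbb E\Big[|h|^2+\tfrac12\|H\|^2\,\Big|\,\mathcal S\Big]\ge nV-o(n).\tag{7}$$
*If $X\approx\hat x(Y)$, then $V$ may be replaced by $\rho V_{\rm ch}$.*

**Remark 1.** It is classical that a pair whose two conditional laws are Gaussian with constant covariances is jointly Gaussian [1]. This conclusion fails once errors of $o(n)$ are allowed, as digital codes show. Theorem 1 is what remains of it.

We use four standard facts.

**(F1)** Talagrand's inequality [15] states that $W_2^2(P,\mathcal N(c,C))\le2\|C\|_{\rm op}\mathrm{KL}(P\|\mathcal N(c,C))$. Suppose that $\xi$ is near $\mathcal N(c,C)$ given $\mathcal G$, with $C$ bounded. Then, on an enlarged probability space, $\xi\approx c+C^{1/2}N$ for a standard Gaussian $N$ independent of $\mathcal G$. Hence
$$\mathbb E|K(\xi-c)|^2=\mathbb E\operatorname{tr}KCK^T+o(n)$$
for every bounded $\mathcal G$-measurable $K$.

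**(F2)** The Gaussian log-Sobolev inequality [5], integrated along the Ornstein–Uhlenbeck flow, gives
$$\mathrm{KL}\big(P*\mathcal N(0,\tau^{-1}I)\,\|\,\mathcal N(c,(D+\tau^{-1})I)\big)\le\lambda\,\mathrm{KL}\big(P\|\mathcal N(c,DI)\big),\qquad\lambda=\frac{D\tau}{1+D\tau}.$$

**(F3)** The map $c\mapsto\mathrm{KL}(P\|\mathcal N(c,vI))^{1/2}$ is $(2v)^{-1/2}$-Lipschitz. Indeed, the divergence equals a nonnegative constant plus $|c-\mathbb E_P\xi|^2/2v$.

**(F4)** A Lipschitz function of a symmetric matrix is Lipschitz in the Hilbert–Schmidt norm, with the same constant [6]. Apply this to $\left(\begin{smallmatrix}0&B\\B^T&0\end{smallmatrix}\right)$. For compactly supported Lipschitz $\chi$, it shows that $\chi(M)$ and $\chi(M)B^T$ are Lipschitz functions of $B$.

By (F1), every efficient system satisfies
$$G\approx Y-X,\quad\mathbb E|X|^2=m\gamma+o(n),\quad\mathbb E|e|^2=nD+o(n),\quad\mathbb E|g(Y)|^2=n(1-D)+o(n).$$

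**Lemma 3.** *In an efficient system the following hold.*

*(a) For every $W$, we have $\mathbb E|\mathbb E[S|Y,W]-g(Y)|^2\le2D\,(I(S;W|Y)+\Delta)$. In particular $S$ is tame.*

*(b) Let $\xi$ be tame and $\hat\xi(y)=\mathbb E[\xi|Y=y]$. If $\tilde G$ is standard Gaussian, independent of $S$, and $\tilde G\approx G$, then $\hat\xi(X+\Sigma\tilde G)\approx\hat\xi(Y)$.*

*Proof.* The expected divergence of $P_{S|Y,W}$ from $\mathcal N(g(Y),DI)$ is $I(S;W|Y)+\Delta$. So (a) follows from Talagrand's inequality.

For (b), choose $\varepsilon\to0$ so slowly that $\mathbb E|\tilde G-G|^2=o(\varepsilon n)$. With a fresh standard Gaussian $N$, set
$$Y^\circ=X+\Sigma\big((1-\varepsilon)\tilde G+\sqrt{\varepsilon(2-\varepsilon)}\,N\big).$$
Comparing the law of $Y^\circ$ given $(S,G,\tilde G)$ with $\mathcal N(Y,\varepsilon(2-\varepsilon)I)$ gives
$$I(S;Y^\circ|Y)\le\frac{\mathbb E|\Sigma((1-\varepsilon)\tilde G-G)|^2}{2\varepsilon(2-\varepsilon)}+o(n)=o(n).$$
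The pairs $(S,Y^\circ)$ and $(S,Y)$ have the same law, so $I(S;Y|Y^\circ)=I(S;Y^\circ|Y)$. By tameness,
$$\hat\xi(Y)\approx\mathbb E[\xi|Y,Y^\circ]\approx\hat\xi(Y^\circ).$$
The same argument with $\tilde G$ in place of $G$ gives $\hat\xi(X+\Sigma\tilde G)\approx\hat\xi(Y^\circ)$. ∎

*Proof of Theorem 1.*

**Step 1: the decoder is affine in the noise.** We show that $g$ nearly attains equality in the Gaussian Poincaré inequality.

Given $S$, expand $g(X+\Sigma G)$ in Hermite polynomials of $G$. Let $w_j$ be the expected squared norm of the part of degree $j$, and put $w=\sum_{j\ge1}w_j=O(n)$. Fix $\varepsilon\in(0,1)$ and define $Y^\circ$ as in Lemma 3, with $\tilde G=G$. By Lemma 3(a) and the symmetry between $Y$ and $Y^\circ$,
$$\sum_jw_j\big(1-(1-\varepsilon)^j\big)=\tfrac12\mathbb E|g(Y)-g(Y^\circ)|^2\le4D\,I(S;Y^\circ|Y)+o(n).\tag{8}$$

Fix $\tau>0$. As in Reznic, Feder and Zamir [13], introduce a noisy copy of the source, $U=S+\tau^{-1/2}N_0$, with $N_0$ fresh. Applying (F2) to $P_{S|Y,Y^\circ}$ gives
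$$I(U;Y^\circ|Y)\le\lambda\big(I(S;Y^\circ|Y)+\Delta\big).$$
By the chain rule,
$$(1-\lambda)\,I(S;Y^\circ|Y)\le I(S;Y^\circ|Y,U)+o(n).\tag{9}$$
We have $Y^\circ=(1-\varepsilon)Y+\varepsilon X+\sqrt{\varepsilon(2-\varepsilon)}\,\Sigma N$. Compare its law with the Gaussian obtained on replacing $X$ by $\mathbb E[X|Y,U]$ and $\Sigma$ by $I$. This gives
$$I(S;Y^\circ|Y,U)\le\frac{\varepsilon}{2(2-\varepsilon)}\,\mathbb E\big|X-\mathbb E[X|Y,U]\big|^2+o(n).\tag{10}$$

Let $S^\tau$ be a conditionally independent copy of $S$ given $(Y,U)$, and put $X^\tau=X(S^\tau)$. Exchanging $S$ and $S^\tau$ preserves their joint law with $Y$. Using this symmetry, and then Talagrand's inequality for the Gaussian law $P_{Y|S}$, we get
$$\begin{aligned}\mathbb E\big|X-\mathbb E[X|Y,U]\big|^2=\tfrac12\mathbb E|X-X^\tau|^2&\le2\,\mathbb E\big|\mathbb E[Y|S,S^\tau]-X\big|^2\\&\le(4+o(1))\,I(Y;S^\tau|S).\end{aligned}\tag{11}$$

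By the chain rule, $S^\tau$ is near $\mathcal N(g(Y)+\lambda(U-g(Y)),\,D(1-\lambda)I)$ given $(S,Y,U)$. Integrating out $U$, it is near
$$\mathcal N\big(\lambda S+(1-\lambda)g(Y),\ D(1-\lambda^2)I\big)$$
given $(S,Y)$. Replacing $g(Y)$ by $\bar g$ produces a reference law that depends only on $S$. Hence (F3) yields
$$I(Y;S^\tau|S)\le\frac{(1-\lambda)\,w}{2D(1+\lambda)}+o(n).\tag{12}$$

The left side of (8) is at least $\varepsilon w+\varepsilon(1-\varepsilon)\sum_{j\ge2}w_j$. Combining (8)–(12),
$$(1-\varepsilon)\sum_{j\ge2}w_j\le\Big(\frac4{(2-\varepsilon)(1+\lambda)}-1\Big)w+o(n).$$
Let $n\to\infty$, and then $\varepsilon\to0$ and $\lambda\to1$. We obtain $\sum_{j\ge2}w_j=o(n)$. This is (3) with $B=\mathbb E[g(Y)G^T|S]$, and $\mathbb E\operatorname{tr}M=O(n)$.

We do not yet know that $M$ is bounded. However,
$$\mathbb E\operatorname{tr}M\,1\{M>L\}=o(n)\qquad\text{whenever }L=L_n\to\infty.\tag{13}$$
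To see this, let $\Pi=1\{M>L\}$ be the spectral projection. Its expected rank is $o(n)$, so $\tilde G=(I-2\Pi)G$ satisfies the hypotheses of Lemma 3(b). That lemma and (3) give $B\Pi G\approx0$, which is (13).

**Step 2: two posterior samples have the same matrix.** Let $S'$ be a conditionally independent copy of $S$ given $Y$. Primes denote quantities computed from $(S',Y)$; for example, $e'=S'-g(Y)$. Every statement below has a mirror image with $S$ and $S'$ exchanged.

By (3) and (F3), $S'$ is near $\mathcal N(\bar g+BG,DI)$ given $(S,G)$. So, given $S$, the pair $(G,S')$ is near a jointly Gaussian law. Put
$$C=(I+M)^{-1},\qquad\zeta=G-CB^T(S'-\bar g)/D.$$
By the chain rule, $\zeta$ is near $\mathcal N(0,C)$ given $(S,S')$. Thus
$$\zeta\approx C^{1/2}N,\qquad N\text{ independent of }(S,S').\tag{14}$$
The vector $G-\zeta$ is a function of $(S,S')$, so $\zeta\approx Y-\mathbb E[Y|S,S']$. The last expression is symmetric in $S$ and $S'$. Also $CB^T$ is bounded, so (3) may be substituted in the definition of $\zeta$. Therefore
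$$\zeta\approx\zeta',\qquad\zeta\approx C\,(G-B^Te'/D).\tag{15}$$

We claim that $B\approx B'$. Choose $L\to\infty$ so slowly that the squared errors in (14) and (15), multiplied by $L$, remain $o(n)$. Let $B_L=B\,1\{M\le L\}$, so that $B_L\approx B$ by (13).

By (3) and its mirror image, $g(Y)$ is approximated both by $B_LC^{1/2}N$ and by $B'_LC^{1/2}N$, in each case up to adding a function of $(S,S')$. Taking the conditional variance of the difference gives
$$(B-B')C^{1/2}\approx0.$$
Hence $(B-B')(I-\Pi)\approx0$ for $\Pi=1\{M>L_1\}$, provided $L_1\to\infty$ slowly enough. By (13) we have $B\Pi\approx0$, and also
$$\mathbb E\|B'\Pi\|^2\le D\,\mathbb E\operatorname{tr}M'1\{M'>\sqrt{L_1}\}+D\sqrt{L_1}\ \mathbb E\operatorname{rank}\Pi=o(n).$$
This proves the claim. Since $B$ and $B'$ are i.i.d. given $Y$, it follows that $B\approx\tilde B$.

**Step 3: a transfer identity.** Let $\Psi=\Psi(S)$ be a matrix such that $\Psi(I+M)$ and $K:=\Psi B^T/D$ are bounded, and each is $\approx$ its primed version. Put $\tilde K=\mathbb E[K|Y]$, so that $\tilde K\approx K$.

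By (14) and (15), $\Psi(I+M)\zeta\approx\Psi'(I+M')\zeta'$. That is,
$$\Psi G-Ke'\approx\Psi'G'-K'e.$$
Given $(S,Y)$, the vector $e'$ is near $\mathcal N(0,DI)$. So (F1) gives $Ke'\approx\tilde Ke'$, and likewise $K'e\approx\tilde Ke$. Therefore
$$\Psi G+\tilde Ke\approx\Psi'G'+\tilde Ke'.$$
The two sides are i.i.d. given $Y$, so each is close to its conditional mean. With (F1) we conclude that
$$\Psi G-\mathbb E[\Psi G|Y]\approx-\tilde Ke,\qquad\mathbb E\big|\Psi G-\mathbb E[\Psi G|Y]\big|^2=\mathbb E\operatorname{tr}\Psi M\Psi^T+o(n).\tag{16}$$

**Step 4: boundedness, and proof of (4) and (6).** Fix $L>2$. Let $\chi$ be a Lipschitz function that equals $1$ on $[2,L]$ and vanishes outside $[3/2,L+1]$. By (F4), $\Psi=\chi(M)$ is admissible in Step 3. A conditional variance is at most the second moment, so (16) gives
$$\mathbb E\operatorname{tr}\chi(M)^2M\le\mathbb E\operatorname{tr}\chi(M)^2+o(n).$$
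Hence the expected number of eigenvalues of $M$ in $[2,L]$ is $o(n)$. This holds for every fixed $L$. Together with (13), it shows that $\mathbb E\operatorname{tr}M\,1\{M>2\}=o(n)$.

Replace $B$ by $B\,1\{M\le2\}$. Relations (3) and (13) persist, and so do Steps 2 and 3. Now $\Psi=I$ and $\Psi=B$ are admissible. Since $G\approx Y-X$, the first choice gives (4). The second gives (6).

The matrix $\tilde B$ is bounded and is a function of $Y$. So (4) and the tameness of $S$ imply that $X$ is tame.

**Step 5: proof of (5).** Put $\varphi(S,G)=\hat x(X+\Sigma G)-MG$. The mirror image of (4), together with (F1) and (3), gives
$$\hat x(Y)\approx X'-B^Te'/D\approx X'-B^T(S'-\bar g)/D+MG.$$
Thus $\varphi(S,G)$ is close to a function of $(S,S')$. If $G_2$ is a conditionally independent copy of $G$ given $(S,S')$, it follows that $\varphi(S,G_2)\approx\varphi(S,G)$.

By (F1), we can write $S'\approx\bar g+BG+\sqrt D\,N_1$ with $N_1$ independent of $(S,G)$. By (14), we can write $G_2\approx CB^T(S'-\bar g)/D+C^{1/2}N_2$ with $N_2$ independent of $(S,S',G,N_1)$. Hence
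$$G_2\approx\tilde G_2:=CMG+CB^TN_1/\sqrt D+C^{1/2}N_2.$$
Given $S$, the vector $\tilde G_2$ is standard Gaussian. It is jointly Gaussian with $G$, with cross-covariance $CM\preceq\frac23I$.

Since $X$ is tame, Lemma 3(b) gives $\varphi(S,\tilde G_2)\approx\varphi(S,G_2)\approx\varphi(S,G)$. On the other hand, the maximal correlation of $G$ and $\tilde G_2$ given $S$ is at most $2/3$, so
$$\mathbb E|\varphi(S,G)-\varphi(S,\tilde G_2)|^2\ge\tfrac23\,\mathbb E|\varphi(S,G)-\bar x|^2.$$
Therefore $\varphi(S,G)\approx\bar x$, which is (5). ∎

*Proof of Theorem 2.* Differentiating the mixture density $p$ gives
$$\nabla F(Y)=-\mathbb E[\Sigma^{-T}G\,|\,Y]+\frac Y{1+\gamma}\approx\hat x(Y)-rY.\tag{17}$$

We first dispose of the conditioning. For any laws $P$ and $Q$,
$$\mathbb P(\mathcal S)\,\mathrm{KL}(P(\cdot|\mathcal S)\,\|\,Q)\le\mathrm{KL}(P\|Q)+\ln2.$$
Apply this to the law of $S$, and to the law of $(S,Y)$ with $Q=q(y)\,\mathcal N(g(y),DI)$. It shows that the system conditioned on $\mathcal S$ is efficient. By tameness of $X$ with $W=1_{\mathcal S}$, the posterior mean of $X$ in that system is $\approx\hat x(Y)$. So it suffices to prove (7) without conditioning, and with $\hat x(Y)-rY$ in place of $\nabla F(Y)$.

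By (5), we may take $h=\bar x-rX$ and $H=M-rI$. Put
$$\alpha=\tfrac1n\mathbb E\operatorname{tr}M,\qquad\beta=\tfrac1n\mathbb E\operatorname{tr}M^2.$$
By (4) and (F1), $\mathbb E|X-\hat x(Y)|^2=n\alpha+o(n)$. Hence
$$\mathbb E|h|^2+\mathbb E\|H\|^2=\mathbb E|X-rY|^2-\mathbb E|X-\hat x(Y)|^2+o(n)=mr-n\alpha+o(n).$$
Also $\mathbb E\|H\|^2=n\beta-2rn\alpha+mr^2$. Therefore
$$\tfrac1n\mathbb E\big[|h|^2+\tfrac12\|H\|^2\big]=\rho V_{\rm ch}-(1-r)\alpha-\tfrac12\beta+o(1).\tag{18}$$
If $X\approx\hat x(Y)$, then $\alpha\to0$ and $\beta\le2\alpha\to0$. This proves the last assertion of the theorem.

In general, three constraints restrict $\alpha$ and $\beta$.

- *Rank.* Since $\operatorname{rank}M\le\min(n,m)$, we have $\alpha^2\le\min(1,\rho)\,\beta+o(1)$.
- *Channel power.* We have $\mathbb E\langle X,X-\bar x\rangle=\mathbb E|X-\hat x(Y)|^2=n\alpha+o(n)$. By (5), $\mathbb E|X-\bar x|^2=n(\alpha-\beta)+o(n)$. Cauchy–Schwarz gives $\alpha^2\le\rho\gamma\,(\alpha-\beta)+o(1)$.
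- *Source power.* By (3), $\mathbb E\langle g(Y),\mathbb E[BG|Y]\rangle=nD\alpha+o(n)$. By (6), $\mathbb E|\mathbb E[BG|Y]|^2=nD(\alpha-\beta)+o(n)$. Cauchy–Schwarz gives $\alpha^2\le(D^{-1}-1)(\alpha-\beta)+o(1)$.

Consider any limit point $(\alpha,\beta)$. If $\alpha=0$, the limit of (18) is $\rho V_{\rm ch}\ge V$. Otherwise $0<\beta<\alpha$, and we put
$$\mu=\beta/\alpha,\qquad k=\alpha^2/\beta,\qquad s=\mu/(1-\mu).$$
The constraints become $k\le\min(1,\rho)$ and $ks\le\sigma$. The limit of (18) is then $V(k,s)\ge V$. ∎

## 3 The second-order term

**Theorem 4.** *Fix $\gamma>0$, and let $m/n\to\rho\in(0,\infty)$. Then*
$$D^*(n,m)=D+\big(2D\sqrt V+o(1)\big)\sqrt{\frac{\ln n}n},$$
$$D^*_{\rm dig}(n,m)=D+\big(2D\sqrt{\rho V_{\rm ch}}+o(1)\big)\sqrt{\frac{\ln n}n}.$$
*The constant $V$ of (2) is given by*
$$V=\rho V_{\rm ch}-\sigma(1-\mu_*)\Big(1-r+\frac{\mu_*}2\Big),\qquad\mu_*=\max\Big\{\frac\sigma{\sigma+\min(1,\rho)},\ r-\frac12\Big\}.\tag{19}$$
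*It satisfies $0\le V<\rho V_{\rm ch}$, and $V=0$ only for $\rho=1$.*

**Remark 2.** The codes constructed below have $|f(S)|^2=m\gamma$ for every $S$. Hence the theorem also holds when the power constraint is imposed on each codeword.

We first verify the statements about $V$. For fixed $s$, the best choice in (2) is $k=\min\{1,\rho,\sigma/s\}$. As long as $k=\min(1,\rho)$, the term subtracted in (1) increases with $\mu$. Once $k=\sigma/s$, that term equals $\sigma(1-\mu)(1-r+\mu/2)$, a concave quadratic with its peak at $\mu=r-\frac12$. This gives (19), and hence $V<\rho V_{\rm ch}$.

On the feasible set, all three terms in the second line of (1) are nonnegative. They vanish together only if $k=\rho$ and $s=\gamma$. This point is feasible only if $\rho\le1$ and $\rho\gamma\le(1+\gamma)^\rho-1$, that is, only if $\rho=1$.

### 3.1 Converse

As in [7], we use the fact that a good code must also work for likely deviations of the noise. Here the deviation depends on the source, and a variational principle selects it.

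For any system with $S\sim\mathcal N(0,I_n)$, expanding the definition of $\Delta$ gives
$$\Delta=\frac{\mathbb E|e|^2-nD}{2D}+I(S;Y)-\frac m2\ln(1+\gamma).\tag{20}$$
Consider a code $f$ with its optimal decoder $g_0(Y)=\mathbb E[S|Y]$, and put
$$\kappa=\frac{\mathbb E|S-g_0(Y)|^2-nD}{2D}.$$
The power constraint implies $I(S;Y)\le\frac m2\ln(1+\gamma)-\mathrm{KL}(P_Y\|q)$. So (20) yields
$$\mathrm{KL}(P_Y\|q)+\Delta\le\kappa.\tag{21}$$

We must prove that $\kappa\ge(1-o(1))\sqrt{nV\ln n}$, and we may assume $V>0$. Suppose, to the contrary, that along a subsequence
$$\kappa\le a^2\sqrt{nV\ln n}$$
for some $a\in(0,1)$. Fix $b\in(a,1)$.

**Perturbations.** For $u\in\mathbb R^m$ and an $m\times m$ matrix $A$, define the norm
$$\nu(u,A)=\max\Big\{\big(|u|^2+2\|A\|^2\big)^{1/2},\ n^{1/4}\|A\|_{\rm op}\Big\}.$$
Let $\mathcal U$ be the set of measurable maps $\pi=(u(S),A(S))$ with $\nu(\pi)\le b\sqrt{\ln n}$ almost surely. It is complete in the metric $\mathbb E\,\nu(\pi-\pi')$. Each $\pi\in\mathcal U$ defines a system
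$$Y_\pi=f(S)+u(S)+(I+A(S))\,G.$$
Put $\Phi(\pi)=\mathrm{KL}(P_{Y_\pi}\|q)$. This function is finite and nonnegative. It is lower semicontinuous, because convergence in $\mathcal U$ implies weak convergence of $Y_\pi$.

Let $\theta=a\sqrt{nV}$. Ekeland's principle [3], applied to $\Phi$ on $\mathcal U$ from the point $0$, provides $\pi^*\in\mathcal U$ with
$$\Phi(\pi^*)+\theta\,\mathbb E\nu(\pi^*)\le\Phi(0),\tag{22}$$
$$\Phi(\pi)\ge\Phi(\pi^*)-\theta\,\mathbb E\nu(\pi-\pi^*)\qquad\text{for all }\pi\in\mathcal U.\tag{23}$$
By (21) and (22), $\mathbb E\nu(\pi^*)\le a\sqrt{\ln n}$. By Markov's inequality, the event
$$\mathcal S=\{\nu(\pi^*)\le b\sqrt{\ln n}-1\}$$
has probability at least $1-a/b-o(1)$.

**The perturbed system is efficient.** Write $P$ and $P^*$ for the laws of source and output under $0$ and under $\pi^*$. By (21) and (22), $\Phi(\pi^*)=o(n)$. This also gives $I(S;Y)\le\frac m2\ln(1+\gamma)+o(n)$ under $P^*$. In view of (20), it remains to find a decoder with distortion $nD+o(n)$ under $P^*$.

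Fix $\eta>0$, and let $\mathcal E=\{|S-g_0(Y)|^2>n(D+\eta)\}$. Under $\mathcal N(g_0(Y),DI)$ this event has probability at most $e^{-cn}$, where $c=c(\eta)>0$. Data processing and (21) give
$$P(\mathcal E)\le\frac{\kappa+\ln2}{cn}\le n^{-1/2+o(1)}.$$

Fix $\delta>0$ with $(1+\delta)b^2<1$. When $\|A\|_{\rm op}\to0$, the Rényi divergence of order $1+\delta$ of $\mathcal N(u,(I+A)(I+A)^T)$ from $\mathcal N(0,I)$ is at most
$$\Big(\frac{1+\delta}2+o(1)\Big)\big(|u|^2+2\|A\|^2\big).$$
Indeed, the mean contributes $(\frac{1+\delta}2+o(1))|u|^2$. A covariance eigenvalue $1+t$ contributes $\frac{1+\delta}4t^2+O(|t|^3)$, and $\sum t^2\le(4+o(1))\|A\|^2$. Hölder's inequality now gives
$$P^*(\mathcal E)\le\Big(n^{(1+\delta)b^2/2+o(1)}\,P(\mathcal E)\Big)^{\delta/(1+\delta)}\longrightarrow0.$$

Project $g_0$ onto the ball of radius $2\sqrt n$. This does not increase the error when $|S|\le2\sqrt n$, and it makes the normalized squared error uniformly integrable. The distortion of the projected decoder under $P^*$ is therefore at most $n(D+\eta)+o(n)$. Since $\eta$ is arbitrary, the perturbed system is efficient.

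**A direction of descent.** Apply Theorem 2 to the perturbed system and the event $\mathcal S$. From now on, $Y$, $p$ and $F$ refer to that system. Truncating $h$ at a large level depending on $n$, we may assume that $\sup|h|<\infty$. Put
$$v=\mathbb E\big[|h|^2+\tfrac12\|H\|^2\,\big|\,\mathcal S\big].$$
By (7) and (17), $nV-o(n)\le v=O(n)$.

For fixed $n$ and small $t>0$, the map
$$\pi_t=\pi^*-t\,1_{\mathcal S}\,(h,\tfrac12H)$$
belongs to $\mathcal U$. Its output is $Y_t=Y-t\,1_{\mathcal S}(h+\frac12HG)$, and
$$\Phi(\pi_t)-\Phi(\pi^*)=\mathbb EF(Y_t)-\mathbb EF(Y)+\mathrm{KL}(P_{Y_t}\|P_Y).$$
The last term is $O(t^2)$, as one sees by conditioning on $S$.

We may differentiate $\mathbb EF(Y_t)$ under the expectation. To justify this, note that $\mathbb E[e^{|G|^2/2}\,|\,Y=y]\le c_n/p(y)$ and $-\ln p(y)\le c_n(1+|y|^2)$. By Jensen's inequality and (17), $|\nabla F(y)|\le c_n'(1+|y|)$, which suffices for dominated convergence. Using (7),
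$$\frac d{dt}\Big|_{t=0+}\Phi(\pi_t)=-\mathbb E\big[1_{\mathcal S}\langle\nabla F(Y),h+\tfrac12HG\rangle\big]=-\mathbb P(\mathcal S)\,(v+o(n)).$$
On the other hand,
$$\mathbb E\nu(\pi_t-\pi^*)\le t\,\mathbb P(\mathcal S)\,(\sqrt v+n^{1/4}).$$
Thus (23) forces $v\le a\sqrt{nVv}+o(n)$. This contradicts $v\ge nV-o(n)$, and the converse for $D^*$ follows.

**Digital codes.** Run the same argument with $\rho V_{\rm ch}$ in place of $V$. We only need to check that $X\approx\hat x(Y)$ in the perturbed system.

Put $W=f(S)$, so that $X\approx W$ and $H(W)\le\frac m2\ln(1+\gamma)$. Efficiency and (20) give $I(S;Y)\ge\frac m2\ln(1+\gamma)-o(n)$. Comparing $P_{Y|S}$ with $\mathcal N(W,I)$ gives $I(S;Y|W)=o(n)$. Hence
$$I(S;W|Y)\le H(W)-I(W;Y)=o(n).$$
Since $X$ is tame, $X\approx\mathbb E[X|Y,W]\approx\hat x(Y)$. ∎

### 3.2 Achievability

We use a hybrid digital-analog code, in the tradition of [9, 10]. The digital index selects one subspace in the source space and one in the channel space. The component of the source in the first subspace is sent uncoded in the second.

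Fix $\eta>0$, $s>0$ and $0\le k<\min(1,\rho)$ with $ks<\sigma$. Put
$$d=\lfloor kn\rfloor,\qquad V_1=V(k,s)>0,\qquad D_1=D\exp\Big(2(1+2\eta)\sqrt{V_1\ln n/n}\Big).$$
When $k=0$, the blocks of dimension $d$ below are absent.

It suffices to reproduce $\Theta=\sqrt n\,S/|S|$. Indeed, $|S|$ is independent of $\Theta$, with $\mathbb E(|S|-\sqrt n)^2=O(1)$ and $\mathbb E|S|-\sqrt n=O(n^{-1/2})$. So passing from $\Theta$ to $S$ changes the total distortion by $O(1)$.

**Encoder.** Draw independent Haar orthogonal matrices $O_j$ of size $n$ and $R_j$ of size $m$, for $j=1,\dots,T$. Write
$$O_j\Theta=(t_0,t_1,t_2)\in\mathbb R\times\mathbb R^d\times\mathbb R^{n-d-1}.$$
Say that $j$ *accepts* if $t_0>0$ and
$$\big||t_1|^2-d(1+s)D_1\big|\le1,\qquad\big||t_2|^2-(n-d-1)D_1\big|\le1.$$
In that case $t_0^2=c_0^2+O(1)$, where $c_0^2=n-(n-1)D_1-dsD_1$. The number $c_0^2$ is of order $n$, because $ks<(1+\gamma)^\rho-1$.

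The vector $(t_0^2,|t_1|^2,|t_2|^2)/n$ has the Dirichlet law with parameters $(\frac12,\frac d2,\frac{n-d-1}2)$. By Stirling's formula, the acceptance probability is
$$p_{\rm acc}=D_1^{n/2}(1+s)^{d/2}e^{O(\ln n)}.$$
Take $T=\lceil n/p_{\rm acc}\rceil$. Then some index accepts, except with probability at most $e^{-n}$. Moreover,
$$\ln T=I_0-(1+2\eta)\sqrt{nV_1\ln n}+O(\ln n),\qquad I_0:=\frac m2\ln(1+\gamma)-\frac d2\ln(1+s).\tag{24}$$

Let $J$ be the first accepting index. The encoder sends $R_Jx$, where
$$x=(x_0,x_1,0)\in\mathbb R\times\mathbb R^d\times\mathbb R^{m-d-1},\qquad x_0=\sqrt{m\gamma-ds},\qquad x_1=\sqrt{ds}\ \frac{t_1}{|t_1|}.$$
If no index accepts, it sends $R_1(\sqrt{m\gamma},0,0)$. In both cases the power is exactly $m\gamma$.

**Decoder.** Let $\ell$ be the log-likelihood ratio, with respect to $q$, of the Gaussian law with mean $(x_0,0,0)$ and covariance $\operatorname{diag}(1,(1+s)I_d,I_{m-d-1})$. The decoder chooses the index $\hat J$ that maximizes $\ell(R_j^TY)$. It writes $R_{\hat J}^TY=(y_0,y_1,y_2)$ and outputs
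$$\hat\Theta=O_{\hat J}^T(c_0,\ c_1y_1,\ 0),\qquad c_1=\sqrt{\frac{sD_1}{1+s}}.$$
For an accepted source, the reconstruction formed with the true index $J$ has expected squared error
$$(t_0-c_0)^2+\big(|t_1|-c_1\sqrt{ds}\big)^2+c_1^2d+|t_2|^2=nD_1+O(1).\tag{25}$$

**Probability of a wrong index.** Write $R_J^TZ=(z_0,z_1,z_2)$. Direct expansion gives
$$\begin{aligned}\ell(R_J^TY)-I_0={}&(1-r)x_0z_0+(\mu-r)\langle x_1,z_1\rangle\\&+\frac{\mu-r}2\big(|z_1|^2-d\big)-\frac r2\big(z_0^2+|z_2|^2-(m-d)\big).\end{aligned}$$
This is a centered Gaussian polynomial of degree two with bounded quadratic coefficients. By the second line of (1), its variance is $nV_1+o(n)$. Its log-moment generating function at $t\to0$ is therefore $(1+o(1))\,t^2nV_1/2$. Put $\ell_0=I_0-(1+\eta)\sqrt{nV_1\ln n}$. Chernoff's bound gives
$$\mathbb P\big[\ell(R_J^TY)\le\ell_0\big]\le n^{-(1+\eta)^2/2+o(1)}.\tag{26}$$

Next condition on $\Theta$ and the matrices $O_j$, which determine $J$. For $j\ne J$, the matrix $R_j$ is independent of $Y$. So $R_j^TY$ has the density $p_{m\gamma}$, where $p_E$ denotes the output density for an input uniform on the sphere of squared radius $E$.

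The function $e^{E/2}p_E(y)$ increases with $E$, since it is a multiple of an average of hyperbolic cosines. Also $q$ is a mixture of the densities $p_E$, with weight of order $m^{-1/2}$ on $E\in[m\gamma,m\gamma+2]$. Hence $p_{m\gamma}\le O(\sqrt m)\,q$. As $\int e^\ell q=1$, Markov's inequality and (24) give
$$\mathbb P\big[\exists j\ne J:\ \ell(R_j^TY)>\ell_0\big]\le O(\sqrt m)\,Te^{-\ell_0}=e^{-\eta\sqrt{nV_1\ln n}+O(\ln n)}.\tag{27}$$

By (26) and (27), encoding or decoding fails with probability $o(n^{-1/2})$. The squared error is always $O(n+|Z|^2)$, so failures contribute $o(\sqrt n)$ to the total distortion. Using (25) and fixing a good realization of the matrices, we obtain
$$D^*(n,m)\le D_1+o(n^{-1/2}).$$
Now let $\eta\to0$, and let $(k,s)$ approach a minimizer in (2). This proves the upper bound on $D^*$.

For $k=0$, the encoder takes at most $T\le(1+\gamma)^{m/2}$ values for large $n$, and $V_1=\rho V_{\rm ch}$. This proves the upper bound on $D^*_{\rm dig}$ and completes the proof of Theorem 4. ∎

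### 3.3 Discussion

In (2), $kn$ is the number of analog dimensions and $s$ is their signal-to-noise ratio. Fluctuations of the noise in these dimensions are partly absorbed into the distortion, where they average out. The rest threatens the digital index and has variance $nV(k,s)$. Theorem 2 shows that no other mechanism absorbs more.

For $\rho>1$, formula (19) simplifies to
$$V=\rho V_{\rm ch}-\frac{\rho\gamma}{(1+\gamma)(1+\rho\gamma)}-\frac12\Big(\frac{\rho\gamma}{1+\rho\gamma}\Big)^2 .$$
The classical hybrid scheme [10] sends the quantization error uncoded over $n$ fixed channel uses. It corresponds to $k=1$ and $s=\gamma$, for which $V(k,s)=(\rho-1)V_{\rm ch}$. The optimum has $s=\rho\gamma$: all the power goes into the analog part, and the index is carried by the choice of subspace.

For example, take $\rho=2$ and $\gamma=1$. The digital, classical hybrid and optimal values are $3/4$, $3/8$ and $7/36$. As $\gamma\to0$ with $\rho>1$ fixed, the first two are of order $\gamma$, whereas $V\sim\rho(\rho-1)\gamma^2/2$.

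Two questions are not settled here. The converse is a limiting argument and gives no rate for the $o(1)$ term. For $\rho=1$ with $m\ne n$, Theorem 4 shows only that the gap is $o(\sqrt{\ln n/n})$.
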